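\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\LA}{\mathcal{LA}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\St}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\rank}{rank}

\title{Lie $n$-Algebroids over Differentiable Stacks}
\author{Claude}
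\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We prove that Lie $n$-algebroids satisfy homotopy descent along submersions, for every $n$, and that Lie $n$-algebroids over a higher differentiable stack are equivalent to stacks presented by strict, finite-dimensional simplicial Lie algebroids. The case $n=1$ is Waldron's theorem on $!$-vacant $\LA$-groupoids. For $n=2$ and an ordinary differentiable stack, all $\LA$-groupoids occur. We also show that every quasi $\LA$-groupoid is Morita equivalent to a strict one. These presentations require an enlargement of the atlas, and we prove that this cannot be avoided.

\tableofcontents

\section{Introduction}

Lie $n$-algebroids, also called NQ-manifolds, extend Lie algebroids by allowing infinitesimal symmetries between infinitesimal symmetries. Examples come from Courant algebroids and from $L_\infty$-algebras such as the string Lie 2-algebra. They are considered up to quasi-isomorphism, so the Lie $n$-algebroids over a manifold form an $\infty$-category.

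Differentiable stacks are the spaces presented by Lie groupoids or, more generally, by Lie $\infty$-groupoids. A structure on a stack can be defined by descent from manifolds, or by placing a compatible structure on a presenting groupoid. For Lie algebroids the second approach leads to Mackenzie's $\LA$-groupoids \cite{Ma1}, which Mehta \cite{Me} proposed as Lie algebroids over orbifolds.

\medskip

Following the algebraic theory of Beilinson and Bernstein \cite{BB}, Waldron \cite{Wa} proved that Lie algebroids satisfy descent for submersions. He deduced that Lie algebroids over the stack of a Lie groupoid $G$ are equivalent to the \emph{$!$-vacant} $\LA$-groupoids over $G$, those whose source map is a pullback morphism of Lie algebroids. This condition is restrictive. Over a point, for example, it excludes every crossed module that is not just a Lie algebra.

Morita equivalence of general $\LA$-groupoids was studied by Ortiz and Waldron \cite{OW}. An $\LA$-groupoid cannot always be transported along a Morita equivalence of its base. \'Alvarez and Cueca \cite{AC} obtained a Morita invariant notion by weakening the axioms, which leads to \emph{quasi} $\LA$-groupoids. They name the extension to higher stacks and general $L_\infty$-algebroids as a direction for future work.

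Pym and Safronov \cite{PS} constructed the simplicial category of Lie $n$-algebroids that we use, and glued along open covers. In derived geometry, Lie algebroids correspond to formal moduli problems \cite{GR,Nu,BMNS} and satisfy \'etale descent \cite{BMN}. That correspondence suggests descent along submersions as well, but it does not supply presentations by strict finite-dimensional objects, and we do not use it.

\medskip

We prove the following, for all $1\le n<\infty$ and $1\le m\le\infty$.
\begin{enumerate}
\item Lie $n$-algebroids satisfy descent along surjective submersions (Theorem \ref{descent}). They therefore form a Morita invariant $\infty$-category $\Lie_n(\fX)$ over the stack $\fX$ of any Lie $m$-groupoid (Theorem \ref{morita}).
\item $\Lie_n(\fX)$ is equivalent to the $\infty$-category of stacks presented by $\LA$-$\infty$-groupoids over $\fX$ that are $!$-vacant in degrees $\ge n$ (Theorem \ref{main}). For $n=m=1$ this is Waldron's theorem.
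\item If $n>m$ then the vacancy condition disappears: Lie $n$-algebroids over $\fX$ are equivalent to the stacks of \emph{all} $\LA$-$(n-1)$-groupoids over $\fX$. In particular, $\LA$-groupoids up to Morita equivalence are the Lie 2-algebroids over differentiable stacks (Corollary \ref{all}).
\item Every quasi $\LA$-groupoid over $G$ is Morita equivalent to a strict $\LA$-groupoid over the product of $G$ with the pair groupoid of some $\R^a$. The same holds for quasi $Q$-groupoids of any degree (Theorem \ref{quasi}).
\item For $n\ge2$, no single presentation of a nonempty stack serves for all Lie $n$-algebroids over it. The least dimension of an atlas of the point over which the string Lie 2-algebra of $\fg$ can be presented is $\dim\fg-\rank\fg$ (Theorem \ref{string}).
\end{enumerate}
We do not treat $L_\infty$-algebroids with generators in infinitely many degrees.

The method is to regard a Lie $n$-algebroid as a stack on the category of ordinary Lie algebroids. We cover it by a Lie algebroid using a flow, an idea close to the path-holonomy charts of Androulidakis and Skandalis \cite{AS} and the local integration of \v Severa and \v Sira\v n \cite{SS}. We then adapt Pridham's method of resolving higher stacks by simplicial schemes \cite{Pr}. In the other direction, we recover a Lie $n$-algebroid from a simplicial Lie algebroid by means of Thom--Whitney forms.

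\medskip

Section \ref{s:stacks} recalls the facts about stacks that we need. Section \ref{s:algebroids} develops the homotopy theory of Lie $n$-algebroids. In section \ref{s:descent} we construct the resolutions and prove descent. Section \ref{s:over} treats Lie $n$-algebroids over stacks and contains the main theorem. Section \ref{s:examples} deals with string Lie 2-algebras and quasi $\LA$-groupoids.

\section{Differentiable stacks and $\LA$-groupoids}\label{s:stacks}

Manifolds are Hausdorff and second countable. Their components may have different dimensions, but dimensions and ranks of vector bundles are bounded. A \emph{cover} of manifolds is a surjective submersion.

\subsection{The site of Lie algebroids}

Let $\LA$ be the category of Lie algebroids, with morphisms over arbitrary smooth maps. We call a morphism a \emph{submersion} if it is fibrewise surjective and its base map is a submersion, and a \emph{cover} if its base map is also surjective. Submersions admit base change along any morphism \cite{Ma2}. A morphism $A'\to A$ over a submersion $f:X'\to X$ is a \emph{pullback morphism} if it identifies $A'$ with $f^!A=A\times_{TX}TX'$.

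The jointly surjective families of submersions form a pretopology on $\LA$. We write $\St$ for the $\infty$-topos of hypercomplete sheaves of spaces on this site, and call its objects \emph{stacks}.

\subsection{Kan conditions}

For a simplicial object $Z_\bullet$ and a finite simplicial set $K$, put $Z(K)=\lim_{\Delta^k\to K}Z_k$. In an $\infty$-category this means the homotopy limit. The \emph{matching maps} and \emph{horn maps} of a morphism $Z'_\bullet\to Z_\bullet$ are the maps
\[
Z'_k\longrightarrow Z'(K)\times_{Z(K)}Z_k
\]
for $K=\partial\Delta^k$, $k\ge0$, and for $K=\Lambda^k_i$, $k\ge1$, respectively. The morphism is a \emph{hypercover} if its matching maps are covers, and a \emph{Kan fibration} if its horn maps are covers. Attaching one simplex, or filling one horn, at a time expresses the targets as iterated base changes of the corresponding maps in lower degrees. This is why they exist, see \cite{He,Zh}. Hypercovers are closed under composition.

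A \emph{Lie $m$-groupoid} is a simplicial manifold whose horn maps $X_k\to X(\Lambda^k_i)$ are covers for all $k\geq1$ and isomorphisms for $k>m$. Two are \emph{Morita equivalent} if they are joined by a span of hypercovers. An \emph{$\LA$-$m$-groupoid} is a simplicial Lie algebroid satisfying the same conditions in $\LA$. Its base is a Lie $m$-groupoid. For $m=1$ we recover the nerves of Lie groupoids and $\LA$-groupoids. If $X_\bullet$ is a Lie $m$-groupoid then $TX_\bullet$ is an $\LA$-$m$-groupoid.

\begin{Definition}
An $\LA$-$\infty$-groupoid $A_\bullet$ is \emph{$!$-vacant in degrees $\ge n$} if its horn maps $A_k\to A(\Lambda^k_i)$ are pullback morphisms for all $k\ge n$.
\end{Definition}

For $\LA$-groupoids and $n=1$ this is Waldron's condition. Every $\LA$-$m$-groupoid is $!$-vacant in degrees $\ge m+1$.

\subsection{Classifying stacks}

We write $[Z_\bullet]$ for the colimit of a simplicial object of $\St$. The following facts hold in any hypercomplete $\infty$-topos; see \cite[Chapter 6]{HTT} and \cite[Section A.5]{SAG}.
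\begin{itemize}
\item[(S1)] Base change gives an equivalence $\St_{/[Z_\bullet]}\simeq\lim_k\St_{/Z_k}$, whose inverse takes the colimit. Colimits and limits of this kind may be computed using only the face maps. The target of an effective epimorphism is the colimit of its \v Cech nerve.
\item[(S2)] If the matching maps of $Z'_\bullet\to Z_\bullet$ are effective epimorphisms, then $[Z'_\bullet]\to[Z_\bullet]$ is an equivalence.
\item[(S3)] If the horn maps of $Z'_\bullet\to Z_\bullet$ are effective epimorphisms, then $[-]$ preserves base changes of this morphism.
\end{itemize}

\section{Lie $n$-algebroids}\label{s:algebroids}

\subsection{NQ-manifolds}

An \emph{NQ-manifold} $N$ of degree at most $n$ is a graded manifold with coordinates in degrees $0,\dots,n$, together with a vector field $Q$ of degree 1 such that $Q^2=0$. We write $|N|$ for its base and $C(N)$ for its dg algebra of functions. Those of degree at most 1 are the Lie algebroids \cite{Va}, and we do not distinguish a Lie algebroid $A$ from $A[1]$.

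Let $I\subset C(N)$ be the ideal of functions of positive degree. Then $V(N)=I/I^2$ is a complex of vector bundles in degrees $1,\dots,n$, where we identify a bundle with its module of sections. There is a noncanonical isomorphism of graded algebras $C(N)\cong\Sym V(N)$. Write
\[
L(N)=(L_n\to\dots\to L_1)
\]
for the dual complex, and $H_j(N)_x$ for the homology of its fibre at $x\in|N|$.

A morphism is a \emph{quasi-isomorphism} if it is a diffeomorphism on bases and an isomorphism on every $H_j$. It is a \emph{strict submersion} if it is a submersion on bases and fibrewise surjective on every $L_j$.

\subsection{Filtered algebras}

The arguments of this subsection are forms of the usual obstruction theory for Sullivan algebras and of homotopy transfer; compare \cite{BG} and \cite[Section 2]{PS}. Derivations are always assumed to obey the chain rule, meaning that on smooth functions they factor through a linear map on 1-forms.

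\begin{Definition}
An \emph{algebra over $X$} is a non-negatively graded commutative dg algebra $R$ with $R^0=C^\infty(X)$, together with a multiplicative filtration by dg ideals
\[
R^{>0}=F^1R\supset F^2R\supset\cdots
\]
such that $F^jR$ vanishes in degrees $<j$. Morphisms preserve the filtration and are the identity in degree 0. A morphism is a \emph{fibration} if it is surjective on each $F^j$, and a \emph{weak equivalence} if it is a quasi-isomorphism on each $\gr^j$.
\end{Definition}

Each $\gr^jR$ is a complex of $C^\infty(X)$-modules. The algebra $C(N)$, filtered by the powers of $I$, is an algebra over $|N|$ with $\gr^j=\Sym^jV(N)$. For a smooth map $g:X\to|P|$, let $\Hom_g(C(P),R)$ be the set of dg algebra maps that equal $g^*$ in degree 0. Such maps automatically preserve the filtrations.

\subsubsection{Lifting morphisms}

\begin{Lemma}\label{lift}
Let $P\to P'$ be a strict submersion, with $P$ of degree at most $n$. Let $R\to R'$ be a fibration whose kernel $J$ satisfies $H^i(\gr^jJ)=0$ for all $j$ and all $i\le n+1$. Then any compatible pair of maps $C(P')\to R$ and $C(P)\to R'$ comes from a map $C(P)\to R$.
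\end{Lemma}

\begin{proof}
Let $g:X\to|P|$ be the base map. As a graded algebra, $C(P)$ is obtained from $C(P')$ by extending scalars to $C^\infty(|P|)$ and freely adjoining a projective module $V_{\rm rel}$. So a lift $\varphi$ exists as a map of graded algebras. Its defect $\delta=d\varphi-\varphi Q$ is a derivation along $\varphi$ with values in $J$. It vanishes on $C(P')$ and satisfies $d\delta+\delta Q=0$.

Suppose that $\delta$ takes values in $F^jJ$. Functions of positive degree act by zero on $\gr^jJ$. Hence the derivations $C(P)\to\gr^jJ$ vanishing on $C(P')$ form the complex $\Hom(g^*E,\gr^jJ)$. Here $E$ consists of the vertical cotangent bundle of $|P|\to|P'|$ in degree 0 and $V_{\rm rel}$ in degrees $1,\dots,n$. By hypothesis this complex has no cohomology in degree 1. Therefore $\delta\equiv d\theta-\theta Q$ modulo $F^{j+1}J$, for a derivation $\theta$ of degree 0.

Since $J^0=0$, the derivation $\theta$ vanishes on smooth functions. Lift it to a linear map $V_{\rm rel}\to F^jJ$ and subtract this from $\varphi$ on generators. The new defect takes values in $F^{j+1}J$. Once $j>n+1$, the defect vanishes on generators for degree reasons.
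\end{proof}

\subsubsection{Mapping spaces}\label{frames}

A \emph{frame} is a contravariant functor $S$ from finite simplicial sets to algebras over $X$ that sends finite colimits to limits, inclusions to fibrations, and weak equivalences to weak equivalences. It defines a simplicial set
\[
\Map_g(S,P)=\Hom_g(C(P),S(\Delta^\bullet)).
\]
Maps $K\to\Map_g(S,P)$ correspond to elements of $\Hom_g(C(P),S(K))$. We need two examples. In both, $\Omega(K)$ denotes the polynomial differential forms on $K$.

First, an algebra $R$ over $X$ gives the frame
\[
R^K=C^\infty(X)\oplus\bigl(F^1R\otimes\Omega(K)\bigr),\qquad F^jR^K=F^jR\otimes\Omega(K).
\]
We write $\Map_g(R,P)$ for the resulting simplicial set.

Second, let $R_\bullet$ be a cosimplicial algebra over $X$. Let $S(K)$ consist of the sequences $\omega_k\in R_k^{\Delta^k\times K}$ that are compatible with the coface maps. Polynomial forms extend from subcomplexes, so induction on $k$ shows that $S$ sends inclusions to fibrations. Filtering by $k$ and applying the polynomial de Rham theorem \cite{BG,Du} gives a natural quasi-isomorphism
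\begin{equation}\label{TW}
\gr^jS(K)\simeq\Tot(\gr^jR_\bullet)\otimes\Omega(K),
\end{equation}
where $\Tot$ is the total complex. So $S$ is a frame. By construction, $\Map_g(S,P)$ is the totalisation of $\Map_g(R_\bullet,P)$ formed using only coface maps. The algebra $\mathrm{TW}(R_\bullet)=S(\Delta^0)$ is the \emph{Thom--Whitney algebra}. For $K=\Delta^0$, the map (\ref{TW}) is integration over simplices.

\begin{Lemma}\label{map}
\begin{enumerate}
\item Each $\Map_g(S,P)$ is a Kan complex, and strict submersions $P\to P'$ induce Kan fibrations.
\item If $P$ has degree at most $n$, then $\Map_g(R,P)$ is $(n-1)$-truncated.
\item An objectwise weak equivalence of frames $S\to S'$ induces a weak equivalence $\Map_g(S,P)\to\Map_g(S',P)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), apply Lemma \ref{lift} to $S(\Delta^k)\to S(\Lambda^k_i)$. For (2), apply it to $R^{\Delta^k}\to R^{\partial\Delta^k}$ with $k\ge n+1$. The graded pieces of the kernel have cohomology only in degrees $\ge k+1$.

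For (3), put $S''(K)=S(K)\times_{S'(K\times\{0\})}S'(K\times\Delta^1)$. The simplicial set $\Hom_g(C(P),S''(\Delta^\bullet))$ is the mapping path space of the map in question. Restriction to $K\times\{1\}$ is a fibration and a weak equivalence $S''(K)\to S'(K)$. Therefore
\[
S''(\Delta^k)\to S''(\partial\Delta^k)\times_{S'(\partial\Delta^k)}S'(\Delta^k)
\]
is a weak equivalence. It is also a fibration: first extend the component in $S$ from $\partial\Delta^k$ to $\Delta^k$, and then extend the component in $S'$ from the boundary of $\Delta^k\times\Delta^1$. By Lemma \ref{lift}, the mapping path space is a trivial fibration over $\Map_g(S',P)$.
\end{proof}

\subsubsection{Recognising NQ-manifolds}

\begin{Lemma}\label{recognise}
Let $R$ be an algebra over $X$ and $V$ a complex of vector bundles in degrees $1,\dots,n$. Let $V\to\gr^1R$ be a chain map such that $\Sym^jV\to\gr^jR$ is a quasi-isomorphism for every $j\ge1$. Then this map is induced by a weak equivalence $C(N)\to R$, for an NQ-manifold $N$ with $V(N)=V$.
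\end{Lemma}

\begin{proof}
Put $C=\Sym V$. Lift the given map to a map of graded algebras $\varphi:C\to R$, and let $Q$ be the $C^\infty(X)$-linear derivation extending the differential of $V$. Say that a derivation has \emph{order $j$} if it maps $C^\infty(X)$ into $F^j$ and $V$ into $F^{j+1}$. Both $Q^2$ and $\delta=d\varphi-\varphi Q$ have order 1. We show how to increase the order without changing $\gr Q$ or $\gr\varphi$.

Suppose that both have order $j\ge1$. Consider the complexes of derivations $\gr C\to\gr C$ and $\gr C\to\gr R$ that raise the weight by $j$, and denote their differentials by $\partial$. Each is an extension of $\Hom(T^*X,\gr^j)$ by $\Hom(V,\gr^{j+1})$. So $\varphi$ induces a quasi-isomorphism between them.

Let $a$ and $b$ be the leading terms of $Q^2$ and $\delta$. The identities $[Q,Q^2]=0$ and $d\delta+\delta Q=-\varphi Q^2$ give $\partial a=0$ and $\partial b=-\varphi a$. Since $\varphi$ is injective on $H^2$ and surjective on $H^1$, there are derivations $q$ of degree 1 and $\theta$ of degree 0 with
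\[
a+\partial q=0,\qquad b+\partial\theta-\varphi q=0.
\]
For degree reasons $\theta$ vanishes on $C^\infty(X)$. Replace $Q$ by $Q+q$, and add a lift of $\theta$ to $\varphi$ on $V$. The two equations say that the new $Q^2$ and $\delta$ have order $j+1$. Once $j\ge n+2$, both vanish for degree reasons.
\end{proof}

\subsection{The $\infty$-category of Lie $n$-algebroids}

Put $\Map(N,P)=\coprod_g\Map_g(C(N),P)$. A $k$-simplex extends to an $\Omega(\Delta^k)$-linear map $C(P)\otimes\Omega(\Delta^k)\to C(N)\otimes\Omega(\Delta^k)$, and these maps can be composed. We obtain the simplicial category of \cite{PS}, and write $\Lie$ for the associated $\infty$-category.

If $P$ is a Lie algebroid then $\Map(N,P)$ is discrete. Indeed, a generator of degree 1 is sent to an element of $C^1(N)\otimes\Omega^0(\Delta^k)$, and compatibility with the differentials forces this element to be constant on $\Delta^k$. So $\LA$ is a full subcategory of $\Lie$, and $\Map(N,TX)$ is the set of smooth maps $|N|\to X$.

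A quasi-isomorphism induces a homotopy equivalence on $V$, and hence a weak equivalence of algebras. By Lemma \ref{map}(3) it is an equivalence in $\Lie$.

\begin{Definition}
A \emph{Lie $n$-algebroid} is an object $N$ of $\Lie$ with $H_j(N)_x=0$ for all $x$ and all $j>n$. We write $\Lie_n(X)$ for the full subcategory of $\Lie_{/TX}$ consisting of the Lie $n$-algebroids $N$ for which $|N|\to X$ is a diffeomorphism.
\end{Definition}

If a complex of vector bundles is fibrewise exact above degree $n$, then the differentials entering or leaving those degrees have locally constant rank. The complex is then the sum of its truncation and a contractible complex. By Lemma \ref{recognise}, every Lie $n$-algebroid is therefore equivalent to an NQ-manifold of degree at most $n$. In particular, Lie 1-algebroids are Lie algebroids.

\subsection{Submersions and covers}

A morphism $P\to N$ in $\Lie$ is a \emph{submersion} if it is a submersion on bases and $H_1(P)_x\to H_1(N)_y$ is surjective whenever $x\mapsto y$. It is a \emph{cover} if it is also surjective on bases. On $\LA$ these are the previous notions.

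\begin{Lemma}\label{flow}
Let $N$ be an NQ-manifold with base $X$.
\begin{enumerate}
\item For each $e\ge1$ there is an NQ-manifold $P$ of degree at most $e$, with base $X\times\R^a$, and a morphism $P\to N$ over the projection that is fibrewise surjective on $L_1,\dots,L_e$. In particular, $N$ has a cover by a Lie algebroid with base $X\times\R^a$.
\item Every submersion $P\to N$ factors as a quasi-isomorphism followed by a strict submersion.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose finitely many vector fields $\xi_\alpha$ on $N$, of negative degrees $-e_\alpha$. Let $W$ be the graded vector space with coordinates $t^\alpha$ of degrees $e_\alpha-1$. The NQ-manifold $N\times T[1]W$ has differential $D=Q+d$. The vector field
\[
\eta=\Bigl[D,\sum t^\alpha\xi_\alpha\Bigr]=\sum\bigl(dt^\alpha\,\xi_\alpha\pm t^\alpha[Q,\xi_\alpha]\bigr)
\]
has degree 0, commutes with $D$, preserves the coordinates of $T[1]W$, and vanishes along $N\times\{0\}$. Its flow exists wherever its flow on the base does, since in positive degrees it is given by a triangular system of linear equations. So the time-one flow is defined over a neighbourhood $O$ of $X\times\{0\}$ in the base. Composing it with the projection to $N$ gives a morphism
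\[
\Phi:(N\times T[1]W)|_O\to N
\]
that is the identity on $N\times\{0\}$. At $(x,0)$ the linearisation of $\eta$ has square zero. Hence the derivative of $\Phi$ sends $\partial/\partial(dt^\alpha)$ to $\xi_\alpha(x)$.

For (1), choose the $\xi_\alpha$ with $e_\alpha\le e$ and with values spanning $L_1,\dots,L_e$. The inclusion $X\to N$ is a morphism when $X$ has the zero differential, so we can restrict $\Phi$ to $(X\times T[1]W)|_O$. This has degree at most $e$. The restriction is surjective on $L_1,\dots,L_e$ along $X\times\{0\}$, and hence nearby. The flow on the base identifies $O$ with another neighbourhood of $X\times\{0\}$, on which the base map of $\Phi$ is the projection. Shrink it to a set $\{|t|<\varepsilon(x)\}$, which is diffeomorphic over $X$ to $X\times\R^a$.

For (2), choose the $\xi_\alpha$ with $e_\alpha\ge2$ and with values spanning $L_j$ for all $j\ge2$. Then $W$ has base a point, $\Phi$ is defined everywhere, and $L(T[1]W)$ is acyclic. Thus $P\to P\times T[1]W$ is a quasi-isomorphism. The composite $P\times T[1]W\to N\times T[1]W\to N$ is surjective on $L_j$ for $j\ge2$. Its image in $L_1$ contains the boundaries and surjects onto $H_1$, so it is all of $L_1$.
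\end{proof}

Fibre products of NQ-manifolds along strict submersions exist. The description of $C(P)$ at the start of the proof of Lemma \ref{lift} shows that $\Map(N,-)$ sends them to fibre products of simplicial sets. By Lemma \ref{map}(1) they are therefore fibre products in $\Lie$. By Lemma \ref{flow}(2), \emph{all submersions and covers admit base change in $\Lie$}, and these classes are stable under it.

For a submersion $P\to N$, let $H_j(P/N)$ be the fibrewise homology of the homotopy fibre of the map from $L(P)$ to the pullback of $L(N)$. It vanishes for $j<1$ and is unchanged by base change. The long exact sequence gives two facts that we use repeatedly:
\begin{itemize}
\item[(H1)] If $A\to N$ is a cover of a Lie $n$-algebroid by a Lie algebroid, and $n\ge2$, then $H_j(A/N)=0$ for $j>n-1$.
\item[(H2)] If $N$ is a Lie $n$-algebroid and $H_j(P/N)=0$ for $j>n$, then $P$ is a Lie $n$-algebroid.
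\end{itemize}
In particular, a submersion $f:X'\to X$ gives a functor $f^!=-\times_{TX}TX'$ from $\Lie_n(X)$ to $\Lie_n(X')$.

\section{The stack of Lie $n$-algebroids}\label{s:descent}

\subsection{Lie $n$-algebroids as stacks on $\LA$}

\begin{Proposition}\label{morphisms}
Let $\{N_i\to N\}$ be a jointly surjective family of submersions in $\Lie$, with iterated fibre products $N_{i_0\dots i_k}$. For every $P$, the map
\[
\Map(N,P)\to\lim_k\prod_{i_0,\dots,i_k}\Map(N_{i_0\dots i_k},P)
\]
is an equivalence.
\end{Proposition}

\begin{proof}
By Lemma \ref{flow}(2) we may assume that the submersions are strict. Put $X=|N|$ and
\[
R_k=C^\infty(X)\oplus\prod_{i_0,\dots,i_k}F^1C(N_{i_0\dots i_k}).
\]
Smooth maps satisfy descent, so both sides are disjoint unions over the maps $g:X\to|P|$. The part of the right side over $g$ is $\Map_g(S,P)$, where $S$ is the frame associated to $R_\bullet$.

In each internal degree, the augmented complex $\gr^jC(N)\to\gr^jR_\bullet$ is the complex of global sections of a complex of sheaves of $C^\infty_X$-modules. Near any point of $X$, one of the maps of graded vector bundles $L(N_i)\to L(N)$ has a section, and this section contracts the complex. Partitions of unity show that the complex of global sections is exact. By (\ref{TW}), the maps $C(N)^K\to S(K)$ are weak equivalences. Now apply Lemma \ref{map}(3).
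\end{proof}

Thus the restriction $h_P$ of $\Map(-,P)$ to $\LA$ is a sheaf. It is truncated by Lemma \ref{map}(2), and hence hypercomplete.

\begin{Theorem}\label{embedding}
The functor $h:\Lie\to\St$ is fully faithful. It preserves base changes of submersions and sends covers to effective epimorphisms.
\end{Theorem}

\begin{proof}
A restricted Yoneda functor preserves all limits that exist. Let $P\to N$ be a cover and $A\to N$ a morphism from a Lie algebroid. Cover $A\times_NP$ by a Lie algebroid $A'$. Then $A'\to A$ is a cover and $A'\to N$ lifts to $P$. So $h_P\to h_N$ is an effective epimorphism.

We show by induction on $n$ that $\Map(N,P)\simeq\Map(h_N,h_P)$ for all Lie $n$-algebroids $N$ and all $P$. For $n=1$ this is the Yoneda lemma. For $n\ge2$, choose a cover of $N$ by a Lie algebroid, with \v Cech nerve $N_\bullet$. By (H1) and (H2), each $N_k$ is a Lie $(n-1)$-algebroid. By (S1), the inductive hypothesis and Proposition \ref{morphisms},
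\[
\Map(h_N,h_P)\simeq\lim_k\Map(h_{N_k},h_P)\simeq\lim_k\Map(N_k,P)\simeq\Map(N,P).\qedhere
\]
\end{proof}

From now on we regard $\Lie$ as a full subcategory of $\St$, and $\Lie_n(X)$ as a full subcategory of $\St_{/TX}$. For a Lie $\infty$-groupoid $X_\bullet$ and a stack $Y\to[TX_\bullet]$, we write
\[
Y_{X_k}=Y\times_{[TX_\bullet]}TX_k .
\]

\subsection{Resolutions by Lie algebroids}

The repeated use of the functors $\rho_r$ in the next proof is adapted from \cite[Section 4]{Pr}.

\begin{Proposition}\label{resolution}
Let $X_\bullet$ be a Lie $m$-groupoid, and let $Y\to[TX_\bullet]$ be a stack with $Y_{X_0}\in\Lie_n(X_0)$. Then $Y\simeq[A_\bullet]$ over $[TX_\bullet]$, for an $\LA$-$\max(m,n-1)$-groupoid $A_\bullet$ that is $!$-vacant in degrees $\ge n$. Its base is a hypercover $X_\bullet\times W_\bullet\to X_\bullet$, where
\[
W_k=\prod_{r=0}^{n-2}(\R^{a_r})^{\Hom([r],[k])}
\]
for some integers $a_r$.
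\end{Proposition}

\begin{proof}
Put $N_k=Y_{X_k}$. This is the pullback of $N_0$ along a submersion, so it lies in $\Lie_n(X_k)$. By (S1), $[N_\bullet]\simeq Y$. Horns are contractible, so $N_k\to N(\Lambda^k_i)$ is a base change of $TX_k\to TX(\Lambda^k_i)$.

\emph{Step 1: one modification.} Evaluation of simplicial stacks in degree $r$ has a right adjoint $\rho_r$, given by $(\rho_rP)_k=P^{\Hom([r],[k])}$. It satisfies $(\rho_rP)(K)=P^{K_r}$. Therefore the $k$-th matching map of $\rho_rP\to\rho_rP'$ is a base change of a product of copies of $P\to P'$, one for each surjection $[r]\to[k]$.

Let $Z_\bullet$ be a simplicial object of $\Lie$. Suppose that $Z_0,\dots,Z_{n-2}$ are Lie $e$-algebroids, with $e\ge2$. Choose covers $P_r\to Z_r$ by Lie algebroids as in Lemma \ref{flow}(1), and put
\[
Z'_\bullet=Z_\bullet\times_{\prod_r\rho_rZ_r}\prod_r\rho_rP_r,\qquad 0\le r\le n-2 .
\]
Then $Z'_k$ is obtained from $Z_k$ by taking one base change of $P_r\to Z_r$ for each map $[r]\to[k]$, so it lies in $\Lie$. The map $Z'_\bullet\to Z_\bullet$ is a hypercover, and its matching maps are equivalences in degrees $>n-2$.

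For $k\le n-2$, the identity of $[k]$ gives a projection $Z'_k\to P_k$. This projection is a composite of base changes of the maps $P_r\to Z_r$. By (H1) and (H2), $Z'_k$ is a Lie $(e-1)$-algebroid.

\emph{Step 2: iteration.} Apply Step 1 to $N_\bullet$ a total of $n-1$ times. We obtain a hypercover $A_\bullet\to N_\bullet$ in $\Lie$ such that $A_0,\dots,A_{n-2}$ are Lie algebroids. Its matching maps $\mu_k:A_k\to M_k$ are equivalences for $k\ge n-1$. The base has the stated form because $\rho_r$ preserves products. By (S2), $[A_\bullet]\simeq Y$.

Each horn map of $A_\bullet$ factors as
\begin{equation}\label{horn}
A_k\xrightarrow{\ \mu_k\ }M_k\longrightarrow M'_k\longrightarrow A(\Lambda^k_i),\qquad M'_k=A(\Lambda^k_i)\times_{N(\Lambda^k_i)}N_k .
\end{equation}
The second map is a base change of $\mu_{k-1}$, since $\partial\Delta^k$ is obtained from $\Lambda^k_i$ by attaching one $(k-1)$-simplex. The third is a base change of $TX_k\to TX(\Lambda^k_i)$. So all horn maps are covers. For $k\ge n$ the first two maps in (\ref{horn}) are equivalences, and the horn map is a pullback morphism. If also $k>m$, it is an equivalence.

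\emph{Step 3: the remaining terms.} We claim that $M_k$ is a Lie $(n-k)$-algebroid for $k\le n-1$. This holds for $M_0=N_0$. Suppose that it holds for some $k\le n-2$. By (H1), $H_j(A_k/M_k)=0$ for $j>n-k-1$. The object $A(\Lambda^{k+1}_0)$ is built from the Lie algebroids $A_0,\dots,A_k$ by base changes of covers, so it is a Lie algebroid. Hence so is $M'_{k+1}$. Now (\ref{horn}) and (H2) prove the claim for $k+1$.

It follows that $A_{n-1}\simeq M_{n-1}$ is a Lie algebroid. For $k\ge n$, induction shows that $A_k$ is a pullback of the Lie algebroid $A(\Lambda^k_0)$. Thus every $A_k$ lies in $\LA$. Since $\LA$ is a full subcategory of $\St$ and is an ordinary category, $A_\bullet$ is a strict simplicial Lie algebroid.
\end{proof}

\subsection{Representability}

\begin{Proposition}\label{representable}
Let $B_\bullet$ be an $\LA$-$\infty$-groupoid that is $!$-vacant in degrees $\ge n$, and whose base $U_\bullet$ is a hypercover of a manifold $X$. Then $[B_\bullet]\to TX$ belongs to $\Lie_n(X)$. Moreover, $B_0\to[B_\bullet]$ is a cover.
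\end{Proposition}

\begin{proof}
For an open set $O\subset X$, let $\mathcal F_j(O)$ be the total complex of the cosimplicial module $\Gamma(U_\bullet|_O,\bigwedge^jB_\bullet^*)$, shifted to start in degree $j$. Each $\mathcal F_j$ is a complex of sheaves of $C^\infty_X$-modules.

\emph{Step 1: local models.} Let $\sigma:O\to U_0$ be a local section. Composing with degeneracies gives a simplicial vector bundle $\sigma^*B_\bullet$ over $O$. We claim that restriction is a quasi-isomorphism
\begin{equation}\label{restrict}
\mathcal F_j(O)\to\Tot\Gamma\bigl(O,\textstyle\bigwedge^j\sigma^*B_\bullet^*\bigr)[-j].
\end{equation}

Let $E_\bullet$ be the total space of the direct sum of $j$ copies of $B_\bullet$, restricted over $O$. Regard simplicial manifolds as simplicial sheaves on the usual site of manifolds. On stalks, $E_\bullet\to U_\bullet|_O$ is a Kan fibration, because the horn maps of $B_\bullet$ are fibrewise surjective. The map $\sigma:O\to U_\bullet|_O$ is a stalkwise weak equivalence, being a section of a hypercover. By right properness of simplicial sets, $\sigma^*E_\bullet\to E_\bullet$ is a stalkwise weak equivalence.

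The sheaf $C^\infty$ has no higher cohomology on manifolds. Hence $\Tot C^\infty(E_\bullet)$ computes its cohomology on $E_\bullet$, which is invariant under stalkwise weak equivalences \cite{Ja}. So $\Tot C^\infty(E_\bullet)\to\Tot C^\infty(\sigma^*E_\bullet)$ is a quasi-isomorphism. The map (\ref{restrict}) is a retract of this one, by the natural projection that takes the alternating multilinear part of a function at the zero section. This proves the claim.

The normalised complex of $\sigma^*B_\bullet$ consists of the kernels of the horn maps. By $!$-vacancy, the anchor identifies it with the normalised complex of $\sigma^*TU_\bullet$ in degrees $\ge n$. The latter is fibrewise exact in positive degrees, because $U_\bullet\to X$ is a hypercover. So the former is fibrewise exact in degrees $\ge n$, and is homotopy equivalent to its truncation. Thus $\mathcal F_1$ is locally quasi-isomorphic to complexes of vector bundles in degrees $1,\dots,n$, of uniformly bounded rank.

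\emph{Step 2: a global model.} Any complex $\mathcal F$ of $C^\infty_X$-modules with this last property receives a quasi-isomorphism from a complex $V$ of vector bundles on $X$ in degrees $1,\dots,n$. We argue by induction on $n$, using that global sections are exact and vector bundles are projective.

If $n=1$, the only cohomology sheaf is a vector bundle, and we lift it to the cocycles. For $n\ge2$, the sheaf $H^n(\mathcal F)$ is locally generated by a bounded number of sections. Every open cover of $X$ is refined by $\dim X+1$ families of disjoint open sets, so $H^n(\mathcal F)$ is generated by finitely many global sections. These lift to a chain map $E[-n]\to\mathcal F$, with $E$ a trivial bundle. In a local model of its cone the last differential is surjective, so the cone has the same property for $n-1$. If $V'$ is a global model of the cone, then $V'\oplus E[-n]$, with the induced differential, is a global model of $\mathcal F$.

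\emph{Step 3: the NQ-manifold.} Put $R_k=C^\infty(X)\oplus F^1C(B_k)$ and $R=\mathrm{TW}(R_\bullet)$. By (\ref{TW}), integration is a quasi-isomorphism $\gr^jR\to\mathcal F_j(X)$. Lift the quasi-isomorphism $V\to\mathcal F_1(X)$ of Step 2, up to homotopy, to $V\to\gr^1R$.

The composite $\Sym^jV\to\gr^jR\to\mathcal F_j(X)$ comes from a map of complexes of sheaves, so we can check locally that it is a quasi-isomorphism. By (\ref{restrict}) we may replace $B_\bullet$ by $\sigma^*B_\bullet$. Integration carries the product of forms to the Alexander--Whitney product, up to a natural homotopy \cite{BG,Du}. The Eilenberg--Zilber theorem then shows that
\[
(V[1])^{\otimes j}\to\Tot\Gamma\bigl(O,(\sigma^*B_\bullet^*)^{\otimes j}\bigr)
\]
is a quasi-isomorphism. This map is equivariant for the symmetric group, because the product of forms is commutative. Taking alternating parts gives the assertion.

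Lemma \ref{recognise} now gives $N\in\Lie_n(X)$ and a map $C(N)\to R$. By the definition of $R$, this map is a family of $k$-simplices of $\Map(B_k,N)$ compatible with faces. It therefore defines a morphism $[B_\bullet]\to N$ over $TX$.

\emph{Step 4: underlying spaces.} For an NQ-manifold $P$, let $\ell(P)_x$ be the simplicial vector space of chain maps $V(P)_x[1]\to\Omega(\Delta^\bullet)$, and put $\ell(P)=\coprod_{x\in|P|}\ell(P)_x$. Integration gives $\pi_i\ell(P)_x=H_{i+1}(P)_x$. Taking linear parts of morphisms and homotopies makes $\ell$ a simplicial functor. It preserves base changes of submersions, since $L$ sends them to homotopy pullbacks. For a Lie algebroid, $\ell(B)$ is the underlying set of $B$.

We claim that $\ell(N)$ is the realisation of the simplicial set $\ell(B_\bullet)$. On underlying simplicial sets, $B_\bullet\to U_\bullet$ is a Kan fibration and $U_\bullet\to X$ is a trivial fibration. So the part of $B_\bullet$ above $x\in X$ is weakly equivalent to the simplicial vector space $(\sigma^*B_\bullet)_x$. After integration, the map from this simplicial vector space to $\ell(N)_x$ is the transpose of
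\[
V_x[1]\to\Tot(\sigma^*B_\bullet^*)_x .
\]
Over $O$ this map is a quasi-isomorphism between complexes that are homotopy equivalent to bounded complexes of vector bundles. It is therefore a quasi-isomorphism on fibres, which proves the claim.

\emph{Step 5: $B_\bullet\to N$ is a hypercover.} Suppose that its matching maps in degrees $<k$ are covers. Then the target $M_k$ of the $k$-th matching map $\mu_k$ is obtained from $N$ by base changes of covers. So it lies in $\Lie$, and both $|-|$ and $\ell$ commute with its formation. The base map of $\mu_k$ is the matching map of $U_\bullet\to X$, which is a surjective submersion.

By Step 4, $\pi_0\ell(M_k)=\coprod_zH_1(M_k)_z$ is the set of $k$-simplices of the Kan complex $\ell(B_\bullet)$, modulo homotopy relative to the boundary. Let $u\in U_k$ have image $z$, and represent a class in $H_1(M_k)_z$ by $b\in B_k$. The base point $u'$ of $b$ has the same boundary as $u$ and the same image in $X$. Since $U_\bullet\to X$ is a trivial fibration, $u'$ and $u$ are homotopic relative to the boundary. Lifting this homotopy to $B_\bullet$ gives a representative of the same class above $u$. So $\mu_k$ is surjective on $H_1$ at $u$, and is a cover.

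By (S2), $[B_\bullet]\simeq N$. The last assertion is the case $k=0$.
\end{proof}

\subsection{Descent along submersions}

\begin{Theorem}\label{descent}
Let $X'\to X$ be a surjective submersion, with \v Cech nerve $X'_\bullet$. A stack $Y\to TX$ belongs to $\Lie_n(X)$ if and only if $Y\times_{TX}TX'$ belongs to $\Lie_n(X')$. Consequently, pullback is an equivalence of $\infty$-categories
\[
\Lie_n(X)\simeq\lim_k\Lie_n(X'_k),
\]
where the limit is taken over the face maps.
\end{Theorem}

\begin{proof}
One direction is clear. For the other, note that $[TX'_\bullet]\simeq TX$. Proposition \ref{resolution} gives $Y\simeq[A_\bullet]$, where $A_\bullet$ is $!$-vacant in degrees $\ge n$ and its base is a hypercover of $X'_\bullet$, and hence of $X$. Proposition \ref{representable} shows that $Y\in\Lie_n(X)$. The equivalence $\St_{/TX}\simeq\lim_k\St_{/TX'_k}$ of (S1) therefore restricts to the stated full subcategories.
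\end{proof}

\begin{Remark}
Since submersions are open, the theorem also gives descent, for arbitrary jointly surjective families of submersions, of the stacks over $TX$ that are \emph{locally} Lie $n$-algebroids. For $n\ge2$ this is a larger class: on a noncompact manifold the dimensions of the spaces $H_j(N)_x$ can be unbounded.
\end{Remark}

\section{Lie $n$-algebroids over differentiable stacks}\label{s:over}

\subsection{Definition and Morita invariance}

\begin{Definition}
The $\infty$-category of Lie $n$-algebroids over a Lie $\infty$-groupoid $X_\bullet$ is
\[
\Lie_n(X_\bullet)=\lim_k\Lie_n(X_k),
\]
where the limit is taken over the face maps.
\end{Definition}

For $n=1$ and a Lie groupoid, an object is a Lie algebroid $A$ with an isomorphism $s^!A\to t^!A$ satisfying the cocycle condition, as in \cite{Wa}. In general, (S1) identifies $\Lie_n(X_\bullet)$ with the full subcategory of stacks $Y\to[TX_\bullet]$ such that $Y_{X_0}\in\Lie_n(X_0)$.

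\begin{Theorem}\label{morita}
A hypercover $U_\bullet\to X_\bullet$ of Lie $\infty$-groupoids induces an equivalence $\Lie_n(X_\bullet)\simeq\Lie_n(U_\bullet)$.
\end{Theorem}

\begin{proof}
The map $TU_\bullet\to TX_\bullet$ is a hypercover, so $[TU_\bullet]\simeq[TX_\bullet]$ by (S2). By Theorem \ref{descent}, $Y_{X_0}\in\Lie_n(X_0)$ if and only if $Y_{U_0}\in\Lie_n(U_0)$.
\end{proof}

If $X_\bullet$ presents the differentiable stack $\fX$, we can now write $\Lie_n(\fX)=\Lie_n(X_\bullet)$ and $T\fX=[TX_\bullet]$.

\subsection{The equivalence with higher $\LA$-groupoids}

An $\LA$-$\infty$-groupoid \emph{over $\fX$} is an $\LA$-$\infty$-groupoid $A_\bullet$ together with a hypercover $U_\bullet\to X_\bullet$, where $U_\bullet$ is its base. The anchor then gives a morphism $[A_\bullet]\to T\fX$. Any $\LA$-$\infty$-groupoid whose base is Morita equivalent to $X_\bullet$ can be brought to this form by pulling back along a hypercover. By (S2), this does not change its stack.

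\begin{Theorem}\label{main}
Let $\fX$ be presented by a Lie $m$-groupoid $X_\bullet$, where $1\le m\le\infty$, and let $n\ge1$. Then $\Lie_n(\fX)$ is equivalent to the full subcategory of $\St_{/T\fX}$ consisting of the stacks $[A_\bullet]$, where $A_\bullet$ is an $\LA$-$\infty$-groupoid over $\fX$ that is $!$-vacant in degrees $\ge n$.

Every object is presented by such an $\LA$-$\max(m,n-1)$-groupoid whose base is $X_\bullet\times W_\bullet$, with $W_\bullet$ the simplicial vector space of Proposition \ref{resolution}.
\end{Theorem}

\begin{proof}
Proposition \ref{resolution} shows that every object of $\Lie_n(\fX)$ has a presentation of the stated form. Conversely, let $A_\bullet$ be $!$-vacant in degrees $\ge n$, with base $U_\bullet$, and put $Y=[A_\bullet]$. By Theorem \ref{morita} it suffices to show that $Y_{U_0}\in\Lie_n(U_0)$.

Let $D_\bullet$ be the d\'ecalage of $U_\bullet$, so that $D_k=U_{k+1}$ with the last face and degeneracy omitted. The last face defines a map $D_\bullet\to U_\bullet$. Its horn maps are those of $U_\bullet$ for the horns $\Lambda^{k+1}_i$ with $i\le k$, so it is a Kan fibration. The last vertex defines a map $D_\bullet\to U_0$. Its matching maps are the horn maps for $\Lambda^{k+1}_{k+1}$, so it is a hypercover. The degeneracies give a section of this hypercover, whose composite with $D_\bullet\to U_\bullet$ is the inclusion of $U_0$.

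Put $B_\bullet=A_\bullet\times_{TU_\bullet}TD_\bullet$. This is an $\LA$-$\infty$-groupoid with base $D_\bullet$, because $B_\bullet\to A_\bullet$ is a Kan fibration. For $k\ge n$, the identity $A_k=A(\Lambda^k_i)\times_{TU(\Lambda^k_i)}TU_k$ gives the corresponding identity for $B_k$. So $B_\bullet$ is $!$-vacant in degrees $\ge n$. By (S3) and (S2),
\[
[B_\bullet]\simeq Y\times_{[TU_\bullet]}[TD_\bullet]\simeq Y_{U_0},
\]
and Proposition \ref{representable} applies.
\end{proof}

For $n=1$ we have $W_\bullet=0$ and $A_k=Y_{X_k}$. By (S1), morphisms of stacks over $T\fX$ are then just base-preserving morphisms of $!$-vacant simplicial Lie algebroids. For $m=1$ this is the equivalence proved in \cite{Wa}.

\begin{Corollary}\label{all}
If $n>m$, then $\Lie_n(\fX)$ is equivalent to the $\infty$-category of stacks over $T\fX$ presented by arbitrary $\LA$-$(n-1)$-groupoids over $\fX$.

In particular, Lie 2-algebroids over the stack of a Lie groupoid $G$ are equivalent to the stacks of arbitrary $\LA$-groupoids over that stack. Each is presented by an $\LA$-groupoid over $G\times\Pair(\R^a)$ for some $a$, where $\Pair$ denotes the pair groupoid.
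\end{Corollary}

\begin{proof}
An $\LA$-$(n-1)$-groupoid is $!$-vacant in degrees $\ge n$, and $\max(m,n-1)=n-1$. For $n=2$, the simplicial space $W_\bullet$ is the nerve of $\Pair(\R^{a_0})$.
\end{proof}

\begin{Remark}
For $\LA$-groupoids, passing to stacks amounts to inverting Morita equivalences. Let $A_\bullet$ and $A'_\bullet$ be $\LA$-groupoids over the stack of a Lie groupoid. After pulling back, we may assume that they have the same base $U_\bullet$. Put $Y'=[A'_\bullet]$, and consider a morphism $[A_\bullet]\to Y'$ over $T\fX$.

The map $A'_0\times_{TU_0}TU_1\to Y'_{U_0}$ is a cover, by the last assertion of Proposition \ref{representable}. Its base change along $A_0\to Y'_{U_0}$ is $P=A_0\times_{Y'}A'_0$. By (H1) and (H2), $P$ is a Lie algebroid covering $A_0$. The morphism of stacks is therefore represented by a strict morphism to $A'_\bullet$ from the pullback groupoid of $A_\bullet$ along $P\to A_0$. If the morphism is an equivalence, then by symmetry $P$ also covers $A'_0$. We then obtain a span of $\LA$-Morita maps in the sense of \cite{OW}.
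\end{Remark}

\section{Examples and applications}\label{s:examples}

\subsection{String Lie 2-algebras and the size of the atlas}

For $n=1$, Theorem \ref{main} holds over any fixed presentation of $\fX$. We show that this fails for every $n\ge2$ and every nonempty $\fX$.

Let $\fg$ be a compact simple Lie algebra with Cartan cocycle $c(x,y,z)=\langle[x,y],z\rangle$. The \emph{string Lie 2-algebra} $\mathfrak s$ is obtained by adjoining to $\bigwedge\fg^*$ a generator of degree 2 whose differential is $c$. A morphism from a Lie algebroid $A$ to $\mathfrak s$ consists of a morphism $A\to\fg$ and a primitive of the pullback of $c$. The use of Levi's theorem below goes back to Hochschild \cite{Ho}.

\begin{Theorem}\label{string}
Let $\fX$ be nonempty. If the Lie 2-algebroid $T\fX\times\mathfrak s$ is presented by an $\LA$-$\infty$-groupoid with base $U_\bullet$, then
\[
\dim U_0\ge\dim\fg-\rank\fg .
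\]
If $\fX$ is a point, then equality is attained by an $\LA$-groupoid over a pair groupoid.
\end{Theorem}

\begin{proof}
Let $A_\bullet$ be a presentation. The composite $A_0\to T\fX\times\mathfrak s\to\mathfrak s\to\fg$ is an effective epimorphism. So some submersion to $\fg$ with nonempty base factors through it, and $(A_0)_u\to\fg$ is surjective for some $u\in U_0$.

Let $\mathfrak h$ be the isotropy Lie algebra at $u$ and $\mathfrak k$ its image in $\fg$. The pullback of $c$ to $\mathfrak h$ is exact. The algebra $\mathfrak k$ is compact, so $[\mathfrak k,\mathfrak k]$ is semisimple, and it lifts to $\mathfrak h$ by Levi's theorem. Thus $c$ is exact on $[\mathfrak k,\mathfrak k]$. An exact invariant form on a compact Lie algebra is zero, and $\langle\,,\rangle$ is definite, so $[\mathfrak k,\mathfrak k]=0$. Hence $\dim\mathfrak k\le\rank\fg$, and
\[
\dim U_0\ge\dim\bigl((A_0)_u/\mathfrak h\bigr)\ge\dim\fg-\dim\mathfrak k\ge\dim\fg-\rank\fg .
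\]

For the second statement, take a compact group with Lie algebra $\fg$ and a maximal torus with Lie algebra $\mathfrak t$. Let $U\cong\R^{\dim\fg-\rank\fg}$ be a chart in the flag manifold. The action algebroid $A=\fg\ltimes U$ is the Atiyah algebroid of a trivial torus bundle, so $A\cong TU\times\mathfrak t$. Restriction to an isotropy algebra identifies its cohomology with $\bigwedge\mathfrak t^*$, and $c$ restricts to zero there. So $A\to\fg$ lifts to a cover $A\to\mathfrak s$. By (H1) and (H2), the \v Cech nerve of this cover is an $\LA$-groupoid. Its base is $\Pair(U)$, and it presents $\mathfrak s$ by (S1).
\end{proof}

The bound is unbounded as $\fg$ varies. So the dimension of $W_0$ in Theorem \ref{main} cannot be bounded in terms of $\fX$ and $n$.

\subsection{Quasi $\LA$-groupoids}

We recall the definitions of \cite{AC}. Let $\mathcal G\rightrightarrows\mathcal M$ be a Lie groupoid in graded manifolds of degree at most $e$, where $e\ge1$, with Lie algebroid $\mathcal A$. A section $a$ of $\mathcal A$ gives a multiplicative vector field $\delta a=a^r-a^l$. For a multiplicative vector field $Z$, define the section $[Z,a]$ by $[Z,a]^r=[Z,a^r]$.

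A \emph{quasi $Q$-structure} consists of a multiplicative vector field $Q$ of degree 1 and a section $q$ of degree 2 such that
\[
Q^2=-\delta q,\qquad[Q,q]=0 .
\]
It is \emph{strict} if $q=0$. For $e=1$ one obtains the quasi $\LA$-groupoids, and the strict ones are the $\LA$-groupoids \cite{Me}. A section $b$ of degree 1 defines a \emph{gauge equivalent} structure
\begin{equation}\label{gauge}
Q'=Q+\delta b,\qquad q'=q-[Q,b]-\tfrac12[b,b].
\end{equation}
We call two quasi $Q$-groupoids \emph{Morita equivalent} if they are connected by gauge equivalences and by Morita morphisms of graded groupoids that intertwine the structures.

\begin{Theorem}\label{quasi}
Every quasi $Q$-groupoid of degree at most $e$, with base $G$, is Morita equivalent to a strict $Q$-groupoid of degree at most $e$ with base $G\times\Pair(\R^a)$, for some $a$. In particular, every quasi $\LA$-groupoid is Morita equivalent to an $\LA$-groupoid.
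\end{Theorem}

\begin{proof}
Let $N=\mathcal A[1]$. Its functions are the right-invariant forms along the source fibres. They carry the fibrewise differential $d$, the contractions $\iota_a$, and Lie derivatives $\mathcal L_Z$ along multiplicative vector fields. The Cartan relations are
\[
[\iota_a,d]=\mathcal L_{\delta a},\quad[\mathcal L_Z,d]=0,\quad[\mathcal L_Z,\iota_a]=\iota_{[Z,a]},\quad[\mathcal L_Z,\mathcal L_{Z'}]=\mathcal L_{[Z,Z']},\quad[\iota_a,\iota_{a'}]=0 .
\]
Put $D=d+\mathcal L_Q+\iota_q$. The relations give
\[
D^2=\mathcal L_{Q^2+\delta q}+\iota_{[Q,q]}=0,
\]
so $N$ is an NQ-manifold. They also show that under (\ref{gauge}),
\begin{equation}\label{conjugate}
\exp(\iota_b)\,D\,\exp(-\iota_b)=d+\mathcal L_{Q'}+\iota_{q'} .
\end{equation}

Choose $\psi:P\to N$ as in Lemma \ref{flow}(1), with $P$ of degree at most $e$. Its composite $\varphi:P\to\mathcal M$ with the projection is a surjective submersion of graded manifolds. Give $\mathcal G\times\Pair(P)$ the structure $(Q+Q_P,q)$, where $Q_P$ acts on both factors of $\Pair(P)$. The projection to $\mathcal G$ is a Morita morphism intertwining the structures.

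The map $\psi$ is given by $\varphi$ together with a section of $\varphi^*\mathcal A$ of degree 1. Extend this section from the graph of $\varphi$ to a section $b$ of the pullback of $\mathcal A$ to $\mathcal M\times P$. Let $(Q',q')$ be the gauge transform of $(Q+Q_P,q)$ by $b$. Then $q'$ is again a section of the pullback of $\mathcal A$. Formula (\ref{conjugate}) holds on $N\times P$, with $D+Q_P$ in place of $D$.

Let $\mathcal I$ be the ideal of the graph of $\varphi$ in $\mathcal M\times P$. The ideal of the graph of $\psi$ in $N\times P$ is generated by $\mathcal I$ and the functions $\xi-\iota_b\xi$, for $\xi$ fibrewise linear on $\mathcal A[1]$. It is preserved by $D+Q_P$, because $\psi$ is a morphism. Its image under $\exp(\iota_b)$ is the ideal generated by $\mathcal I$ and the functions $\xi$. By (\ref{conjugate}), this ideal is preserved by $d+\mathcal L_{Q'}+\iota_{q'}$. Applying this operator to the generators gives
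\[
Q'\mathcal I\subset\mathcal I,\qquad\iota_{q'}\xi\in\mathcal I .
\]
So on objects $Q'$ is tangent to the graph of $\varphi$, and $q'$ vanishes along this graph.

The restriction of $\mathcal G\times\Pair(P)$ to the graph is the pullback groupoid
\[
\mathcal H=P\times_{\mathcal M}\mathcal G\times_{\mathcal M}P,
\]
and its inclusion is a Morita morphism. The multiplicative vector field $Q'$ is tangent to $\mathcal H$, and $(Q')^2=-\delta q'$ vanishes on it. Thus $\mathcal H$ is a strict $Q$-groupoid of degree at most $e$. Its base is $G\times\Pair(\R^a)$.
\end{proof}

\section{Notation}

\begin{itemize}
\item $\LA$, $\St$ -- the category of Lie algebroids, and the $\infty$-topos of stacks on it
\item $[Z_\bullet]$ -- the stack presented by a simplicial object
\item $|N|$, $C(N)$ -- the base and the dg algebra of an NQ-manifold
\item $V(N)$, $L(N)$, $H_j(N)_x$ -- its complex of generators, the dual complex, and the fibrewise homology
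\item $\Lie$ -- the $\infty$-category of NQ-manifolds
\item $\Lie_n(X)$, $\Lie_n(\fX)$ -- Lie $n$-algebroids over a manifold or a differentiable stack
\item $Y_{X_k}$ -- the base change of $Y\to[TX_\bullet]$ to $TX_k$
\end{itemize}

\end{document}
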